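\documentclass[10pt,a4paper]{article}
\usepackage[UKenglish]{babel}
\usepackage{amssymb,amsmath,amsthm,slashed,a4wide,enumerate,hyperref}

\newcommand{\IC}{\mathbb{C}}
\newcommand{\IR}{\mathbb{R}}
\newcommand{\IN}{\mathbb{N}}
\newcommand{\Id}{\mathrm{d}}
\newcommand{\p}{\partial}
\newcommand{\di}{\slashed{\p}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cH}{\mathcal{H}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\str}{str}
\DeclareMathOperator{\dom}{Dom}
\DeclareMathOperator{\diag}{diag}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Hypothesis}[Theorem]{Hypothesis}
\newtheorem{Example}[Theorem]{Example}

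\title{The Principal Trace of Dirac-Schr\"odinger Operators on Open Space
under Optimal Decay Conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the principal trace of a not necessarily Fredholm Dirac-Schr\"odinger operator $D=i\di+A$ on $\IR^d$, $d\geq3$ odd, with an unbounded operator potential. F\"urst computed this trace for $\nabla A=O(|x|^{-1})$ in a relative Schatten norm, assuming in addition faster radial decay, a condition along rays, and Kato-Rellich bounds. We show that the two sides of his formula differ locally by the divergence of a field of size $|\nabla A|^d$. Hence the formula holds, with cut-offs at infinity, whenever $\int_{|x|<R}|\nabla A|^d=o(R)$, in particular for $\nabla A=o(|x|^{-(d-1)/d})$, and the three additional assumptions are not needed. Matrix counterexamples show that neither $o$ can be replaced by $O$. A new trace-class criterion removes the cut-offs for a class of potentials which strictly contains F\"urst's.
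\end{abstract}

\section{Introduction}

The aim of this paper is to find out how fast the gradient of an operator potential $A$ has to decay for the principal trace formula of the Dirac-Schr\"odinger operator $D=i\di+A$ to be valid.

We first fix the setting. Let $d\geq3$ be odd and let $H$ be a separable complex Hilbert space. Let $c^1,\ldots,c^d$ be skew-adjoint $r\times r$-matrices with $c^jc^k+c^kc^j=-2\delta_{jk}$, and put $\di:=\sum_jc^j\p_j$ and $\kappa_c:=\tr_{\IC^r}(c^1\cdots c^d)$. Let $A(x)$, $x\in\IR^d$, be self-adjoint operators in $H$ with a common domain, which carries the graph topology. The operator $D$ in $L^2(\IR^d,\IC^r\otimes H)$ is the closure of $i\di+A$, defined on the compactly supported $C^1$-functions with values in $\IC^r\otimes\dom A(0)$. For $t>0$ we compare the operator
\begin{align}
T_t=T_t(A):=\tr_{\IC^r}\left(e^{-tD^*D}-e^{-tDD^*}\right)
\end{align}
in $L^2(\IR^d,H)$ with the $d$-form
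\begin{align}\label{omega}
\omega_t=\omega_t(A):=\frac2d(4\pi)^{-\frac d2}i^d\kappa_ct^{\frac d2}\int_{\Delta_{d-1}}\tr_H\bigwedge_{j=0}^{d-1}\left(\Id A\,e^{-ts_jA^2}\right)\Id s.
\end{align}
Here $\Delta_n=\{s\in[0,1]^{n+1}:\sum_js_j=1\}$ has volume $1/n!$. The \emph{principal trace formula} is the identity
\begin{align}\label{ptf}
\tr_{L^2(\IR^d,H)}T_t=\int_{\IR^d}\omega_t.
\end{align}
It is the main result of F\"urst's paper \cite[Theorem 6.5]{F1}. Besides regularity of $A$, he assumes Kato-Rellich bounds with respect to a model operator, the decay $\nabla A=O(|x|^{-1})$ and $\p_RA=O(|x|^{-1-\epsilon})$ in a relative Schatten norm, where $\p_R$ is the radial derivative, and the ray condition that $A(Ry+x)-A(Ry)$ and $R(\nabla A(Ry+x)-\nabla A(Ry))$ tend to zero strongly as $R\to\infty$.

Our standing assumptions involve neither a model operator nor any decay. We write $\langle T\rangle:=(1+T^*T)^{1/2}$, $\cB$ for bounded operators, $S^p$ for the Schatten-von Neumann classes, and $B_R(z)$ for balls in $\IR^d$.

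\begin{Hypothesis}\label{hyp}
Let $\alpha\geq1$ and $m\in\IN$ with $m\geq\alpha$ and $m>d(\alpha-1)$.
\begin{enumerate}[(i)]
\item $\dom A(x)^{m+2}$ does not depend on $x$. For $|\beta|\leq m+2$ let $H^\beta_x$ be its completion in the norm $\|\langle A(x)\rangle^\beta u\|$. By the closed graph theorem, interpolation and duality, these are equivalent norms on one space $H^\beta$.
\item For $|\beta|\leq m+1$ the map $A:\IR^d\to\cB(H^{\beta+1},H^\beta)$ is strongly $C^1$, and
\[\sup_{x,j}\|\p_jA(x)\|_{\cB(H_x^{\beta+1},H_x^\beta)}<\infty.\]
\item With $|N|_x:=\|\langle A(x)\rangle^{m-\alpha}N\langle A(x)\rangle^{-m}\|_{S^d(H)}$ and $w(x):=\sum_j|\p_jA(x)|_x$, the integral
\[W(z):=\int_{\IR^d}e^{-|x-z|}w(x)^d\,\Id x\]
is finite for one, and hence for all, $z\in\IR^d$.
\end{enumerate}
\end{Hypothesis}

The parameter $\alpha$ has the same function as in \cite{F1}: raising it weakens the Schatten condition, and costs regularity on the Hilbert scale. Every bounded Hermitian matrix potential of class $C^1$ with bounded gradient satisfies the Hypothesis with $\alpha=m=1$, and $w$ is then comparable to $|\nabla A|$.

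Our main result is an estimate in which only the gradient of the test function appears.

\begin{Theorem}\label{mainthm}
Assume Hypothesis \ref{hyp} and let $t>0$. Then $\omega_t$ is locally integrable, and there is a constant $C$ such that for all $\phi\in C_c^\infty(\IR^d)$ the operator $\phi T_t$ is trace-class with
\begin{align}\label{mainest}
\left|\tr(\phi T_t)-\int_{\IR^d}\phi\,\omega_t\right|\leq C\int_{\IR^d}\Big(\sup_{B_1(z)}|\nabla\phi|\Big)W(z)\,\Id z.
\end{align}
Assume in addition that
\begin{align}\label{growth}
\int_{B_R(0)}w(x)^d\,\Id x=o(R),\quad R\to\infty.
\end{align}
Then, with $\phi_R:=\phi(\cdot/R)$,
\begin{align}\label{pv}
\lim_{R\to\infty}\left(\tr(\phi_RT_t)-\int_{\IR^d}\phi_R\,\omega_t\right)=0.
\end{align}
In particular, under \eqref{growth} the formula \eqref{ptf} holds whenever $T_t$ is trace-class and $\omega_t$ is integrable.
\end{Theorem}

Condition \eqref{growth} holds if $w=o(|x|^{-(d-1)/d})$. By H\"older's inequality, applied outside a large ball, it also holds if $w\in L^p$ for some $d\leq p\leq\frac{d^2}{d-1}$. Proposition \ref{tcprop} gives a criterion for $T_t$ to be trace-class, of which we note two special cases.

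\begin{Corollary}\label{maincor}
Assume Hypothesis \ref{hyp} and one of the following conditions.
\begin{enumerate}[(a)]
\item $w\in L^d(\IR^d)$.
\item $w(x)\leq C\langle x\rangle^{-\eta}$ and $|\p_RA(x)|_x\leq C\langle x\rangle^{-\zeta}$, where $\eta>\frac{d-1}d$ and $(d-1)\eta+\zeta>d$.
\end{enumerate}
Then for all $t>0$ the operator $T_t$ is trace-class, $\omega_t$ is integrable, and \eqref{ptf} holds.
\end{Corollary}

F\"urst's theorem falls under (b) with $\eta=1$, $\zeta=1+\epsilon$, see Corollary \ref{fuerstcor}. The decay conditions in Theorem \ref{mainthm} cannot be relaxed, even for matrices.

\begin{Theorem}\label{sharpthm}
Let $\kappa_c\neq0$ and $t>0$. For each of the following statements there is a bounded smooth Hermitian matrix potential with bounded gradient for which it is true.
\begin{enumerate}
\item $\int_{B_R(0)}w^d=O(R)$, $T_t$ is trace-class, $\omega_t$ has compact support, and \eqref{ptf} fails.
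\item $w=O(|x|^{-(d-1)/d})$, so that $w\in L^p$ for all $p>\frac{d^2}{d-1}$, and for every radial $\phi\in C_c^\infty(\IR^d)$ with $\phi\equiv1$ near $0$ the two terms in \eqref{pv} converge to different limits.
\end{enumerate}
\end{Theorem}

Thus \eqref{growth} is sharp even among potentials with trace-class $T_t$. The pointwise and the $L^p$-exponent are sharp for \eqref{pv}; we do not claim that $T_t$ is trace-class in the second example. As applications we obtain a stability result, and the trace formula for two classes of potentials outside the scope of \cite{F1}: elliptic families with varying principal symbol, and potentials whose limit at infinity is only H\"older continuous.

We now place these results in the literature. Trace and index formulas for matrix potentials which are invertible at infinity go back to Callias \cite{Cal}. His proof was completed, and his assumptions were weakened, by Gesztesy and Waurick \cite{GW}. For $d=1$ Pushnitski \cite{Push} obtained the trace formula for operator potentials without discreteness of the spectrum, assuming $A'\in L^1(\IR,S^1)$, to which (a) above is the analogue. Relative trace-class conditions were treated in \cite{GLMST} and \cite{CLPS}. Very recently F\"urst and Kevo \cite{FK} admitted perturbations which are not relatively small, again for $d=1$, and with less regularity than we require. For $d\geq3$ the closest result is that of \cite{F1}. It was applied to the Witten index in \cite{F2} and to higher order spectral shift functions in \cite{F3}, and Kevo \cite{K} proved a counterpart on hyperbolic space. Neither $d=1$ nor curved space is treated here.

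The proof in \cite{F1} approximates $A$ by finite rank perturbations and evaluates a flux of size $|\nabla A|^{d-1}$ through large spheres, for which $|x|^{-1}$ is the natural rate. We instead deform $D$ to $ih\di+A$ and let $h\to0$. Several ingredients are known. The vanishing of Clifford traces is used as in \cite{Cal,GW,F1}, and the Hilbert scale conditions are modelled on \cite{F1}. The parametrix construction and the transgression argument are standard (cf.\ \cite{BGV}). The form $\omega_t$ is, up to normalization, the top component of Quillen's odd Chern character \cite{Q}, and its appearance as $h\to0$ is an adiabatic limit in the sense of \cite{BF,BC}; see \cite{CGK} for a related scaling limit. The decisive step is Lemma \ref{virial}, which shows that the flux of the deformation is of size $|\nabla A|^d$, uniformly in $h$. It uses Clifford multiplication by the position vector, a device familiar from the local theory of eta invariants. Finally, the exponent $\frac{d-1}d$ is also critical for distributional Jacobians \cite{BN}, and our second counterexample is inspired by the oscillating maps used in that subject.

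\section{Construction of the heat kernel}\label{seckernel}

Until the end of Section \ref{secmain} we assume Hypothesis \ref{hyp} and fix $t>0$. We use parameters $0<s\leq t$, $0<h\leq1$, and $\lambda\in\IC^d$ with $|\lambda_j|<2$. Constants $C$ depend neither on these nor on points of $\IR^d$. Inner products are linear in the second argument, and $\Delta=-\sum_j\p_j^2$.

The self-adjoint matrices
\[
\gamma^0:=\begin{pmatrix}0&1\\1&0\end{pmatrix},\quad
\gamma^j:=\begin{pmatrix}0&c^j\\-c^j&0\end{pmatrix},\quad
\Gamma:=\begin{pmatrix}1&0\\0&-1\end{pmatrix}
\]
have square one and anti-commute pairwise. The partial supertrace $\str X:=\tr_{\IC^{2r}}(\Gamma X)$ satisfies $\str(X\gamma^\mu)=-\str(\gamma^\mu X)$ for $0\leq\mu\leq d$. We put
\[
P:=-i\sum_{j=1}^d\gamma^j\p_j,\quad V_j:=-i\gamma^j\gamma^0\p_jA=\diag(-ic^j,ic^j)\,\p_jA,\quad V:=\sum_{j=1}^dV_j.
\]
Let $D_h$ be the closure of $ih\di+A$, and $\cD_h:=\left(\begin{smallmatrix}0&D_h^*\\D_h&0\end{smallmatrix}\right)$. This is a self-adjoint extension of $hP+\gamma^0A$ on $\mathcal C:=C_c^1(\IR^d,\IC^{2r}\otimes H^1)$, and $T_t=\str e^{-t\cD_1^2}$.

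\begin{Lemma}\label{clif}
If $X$ is a product of the matrices $\gamma^0,\ldots,\gamma^d$ in which one of them does not occur, then $\str X=0$.
\end{Lemma}

\begin{proof}
$\Gamma X$ changes sign under conjugation by $\Gamma$ if $X$ has odd length, and under conjugation by the missing matrix if $X$ has even length.
\end{proof}

A \emph{coefficient} is a family $N(x)$ of symmetric operators which, for $|\beta|\leq m+1$, is strongly continuous in $\cB(H^{\beta+1},H^\beta)$ and uniformly bounded in $\cB(H^{\beta+1}_x,H^\beta_x)$. Examples are $A$ and $\p_jA$.

\begin{Lemma}\label{scale}
\begin{enumerate}[(a)]
\item $\|u\|_{H_x^\beta}\leq Ce^{C|x-y|}\|u\|_{H_y^\beta}$ for $|\beta|\leq m+2$.
\item $\|A(x)^2-A(y)^2\|_{\cB(H_y^{\beta+2},H_x^\beta)}\leq C|x-y|e^{C|x-y|}$ for $|\beta|\leq m$.
\item $(s,y)\mapsto e^{-sA(y)^2}$ is norm continuous in $\cB(H^{-m-2},H^{m+2})$.
\item For a coefficient $N$ and $\beta,\beta-\alpha\in[-m,m]$ we have $\|N(x)\|_{S^d(H_x^\beta,H_x^{\beta-\alpha})}\leq|N(x)|_x$.
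\end{enumerate}
\end{Lemma}

\begin{proof}
For $u\in H^{m+2}$ the function $f(x)=\|u\|^2+\|A(x)^{m+2}u\|^2$ satisfies $|\nabla f|\leq Cf$, by (ii) and the product rule. This gives (a) for $\beta=m+2$, and the other cases follow by interpolation and duality. For (b), integrate $A\nabla A+(\nabla A)A$ along the segment from $y$ to $x$.

The invertible operators $(A(y)+i)^k\in\cB(H^k,H)$, $1\leq k\leq m+2$, are locally Lipschitz in $y$, so their inverses are norm continuous. In particular $f(A(y))$ is norm continuous for $f\in C_0(\IR)$. Now (c) follows from $e^{-sA^2}=(A+i)^{-m-2}f_s(A)((A+i)^{-m-2})^*$ with $f_s(\xi)=(1+\xi^2)^{m+2}e^{-s\xi^2}$.

Statement (d) is the definition for $\beta=m$, and follows by taking adjoints for $\beta=\alpha-m$. In between, compress by bounded spectral projections of $A(x)$ and apply the three lines theorem in $S^d$ to $\beta\mapsto\langle A(x)\rangle^{\beta-\alpha}N(x)\langle A(x)\rangle^{-\beta}$.
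\end{proof}

From now on we suppress the factor $\IC^{2r}$ in the spaces $H^\beta$. Let $q_s(x):=(4\pi s)^{-d/2}e^{-|x|^2/4s}$.

\begin{Definition}
A kernel $K_s(x,y)\in\cB(H^{-m},H^m)$, strongly continuous in $(s,x,y)$ and the parameters, has \emph{order} $p>0$ if
\[
\|K_s(x,y)\|_{\cB(H_y^a,H_x^b)}\leq Cs^{p-1-\frac{b-a}2}q_{2h^2s}(x-y),\quad-m\leq a\leq b\leq m.
\]
We write $(K*K')_s(x,y):=\int_0^s\int_{\IR^d}K_{s-s'}(x,z)K'_{s'}(z,y)\,\Id z\,\Id s'$, and define
\begin{align*}
Z_s(x,y)&:=q_{h^2s}(x-y)e^{-sA(y)^2},\\
\Phi^\lambda_s(x,y)&:=\Big(A(x)^2-A(y)^2+h\sum_j\lambda_jV_j(x)\Big)Z_s(x,y),\\
E^\lambda&:=\sum_{n=0}^\infty(-1)^nZ*(\Phi^\lambda)^{*n}.
\end{align*}
The index $\lambda$ is omitted if $\lambda=(1,\ldots,1)$. Operators in front of a kernel act in the variable $x$.
\end{Definition}

\begin{Proposition}\label{kernelprop}
The kernels $E^\lambda$ and $h^{-1}(E^\lambda-Z)$ have order $1$. The kernels $h\p_jE^\lambda$, and $NE^\lambda$ for any coefficient $N$, have order $\frac12$. They are holomorphic in $\lambda$, and
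\begin{align}\label{dlambda}
\p_{\lambda_j}E^\lambda=-h\,E^\lambda*V_jE^\lambda.
\end{align}
\end{Proposition}

\begin{proof}
By the spectral theorem $\|e^{-sA(y)^2}\|_{\cB(H_y^a,H_y^b)}\leq Cs^{-(b-a)/2}$ for $a\leq b$. Moreover
\[
\left(1+\frac{|x|}{h\sqrt s}\right)e^{C|x|}q_{h^2s}(x)\leq C'q_{2h^2s}(x).
\]
By Lemma \ref{scale}, $Z$ therefore has order $1$, while $h\p_jZ$, $NZ$ and $h^{-1}\Phi^\lambda$ have order $\frac12$.

Let $K$ have order $p$. In the integral defining $(K*(\Phi^\lambda)^{*n})_s$, one of the $n+1$ times is at least $s/(n+1)$. We estimate the corresponding factor from $H^a$ to $H^b$, those to its right in $H^a$, and those to its left in $H^b$. The semi-group property of $q$ and Dirichlet's integral give, with Euler's Gamma function,
\[
\|(K*(\Phi^\lambda)^{*n})_s(x,y)\|_{\cB(H_y^a,H_x^b)}\leq\frac{C^{n+1}(n+1)^m}{\Gamma(p+\frac n2)}\,h^ns^{\frac n2}\,s^{p-1-\frac{b-a}2}q_{2h^2s}(x-y).
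\]
Each term is strongly continuous by dominated convergence, and is a polynomial in $\lambda$. Summation over $n$ with $K=Z$, $h\p_jZ$, $NZ$ proves the first claims. Termwise differentiation, with $\p_{\lambda_j}\Phi^\lambda=hV_jZ$, gives \eqref{dlambda}.
\end{proof}

Let $\cW$ be the completion of $\mathcal C$ in the norm $\|\nabla u\|+\|\langle A\rangle u\|$.

\begin{Proposition}\label{domprop}
We have $\dom\cD_h=\cW$, and $E_s$ is the integral kernel of $e^{-s\cD_h^2}$. For $u,v\in\cW$,
\begin{align}\label{form}
\langle\cD_hu,\cD_hv\rangle=h^2\langle\nabla u,\nabla v\rangle+\langle Au,Av\rangle+h\langle u,Vv\rangle.
\end{align}
\end{Proposition}

\begin{proof}
On $\mathcal C$, \eqref{form} follows from integration by parts. As $\|Vv\|\leq C\|\langle A\rangle v\|$, the graph norm of $\cD_h$ on $\mathcal C$ is equivalent to the norm of $\cW$. So $\cW$ is a closed subspace of $\dom\cD_h$, on which \eqref{form} holds.

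Let $f$ be continuous with compact support. Then $Z_sf$ is a smooth $H^{m+2}$-valued function whose derivatives have Gaussian decay. Cutting off at infinity shows $Z_sf\in\cW$ and $\cD_hZ_sf\in\cW$, and
\[
(\p_s+\cD_h^2)Z_sf=(\p_s+h^2\Delta+A^2+hV)Z_sf=\Phi_sf.
\]
Since $Z_s=e^{-sh^2\Delta}e^{-sA^2}\to1$ strongly as $s\to0$, Duhamel's principle yields
\[
Z_s=e^{-s\cD_h^2}+\int_0^se^{-(s-s')\cD_h^2}\Phi_{s'}\,\Id s'.
\]
As $\|\Phi_s\|\leq Cs^{-1/2}$ in $L^2$, iteration gives $e^{-s\cD_h^2}=E_s$. Finally $\|Z_s\|_{\cB(L^2,\cW)}\leq Ch^{-1}s^{-1/2}$, so the series shows that $E_s$ maps into $\cW$. The range of $e^{-s\cD_h^2}$ is a core of $\cD_h$, hence $\dom\cD_h=\cW$.
\end{proof}

\section{Trace-class properties}\label{sectc}

A \emph{vertex} is a function $M=gN$, where $g$ is a constant unitary $2r\times2r$-matrix and $N$ is a finite sum of coefficients multiplied by real affine functions of $x$. For vertices $M_1,\ldots,M_n$ we define the strongly continuous kernel
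\[
[M_1|\cdots|M_n]^\lambda:=\left(E^\lambda*M_1E^\lambda*\cdots*M_nE^\lambda\right)_t.
\]
The integrals converge by Proposition \ref{kernelprop}, because the Gaussians absorb linear growth. The next lemma expresses the supertraces we need by kernels with exactly $d$ vertices.

\begin{Lemma}\label{expand}
We have
\begin{align}\label{exp1}
\str E_t=(-h)^d\sum\int_{[0,1]^d}\str[M_1|\cdots|M_d]^\lambda\,\Id\lambda,
\end{align}
where the sum runs over all orderings $(M_1,\ldots,M_d)$ of $V_1,\ldots,V_d$. Let $M=\gamma^0N$ be a vertex, $0\leq\mu\leq d$, and $l:=\max(\mu,1)$. Then
\begin{align}\label{exp2}
\str(\gamma^\mu[M])=(-h)^{d-1}\sum\int_{[0,1]^{d-1}}\str\left(\gamma^\mu[M_1|\cdots|M_d]^\lambda\right)\prod_{j\neq l}\Id\lambda_j,
\end{align}
where $\lambda_l=1$, and the sum runs over all orderings of $M$ and the $V_j$ with $j\neq l$.
\end{Lemma}

\begin{proof}
If $\lambda_j=0$, the matrix $\gamma^j$ does not occur in $E^\lambda$. By Lemma \ref{clif} we then have $\str E^\lambda_t=0$, and, if $j\neq l$, also $\str(\gamma^\mu[M]^\lambda)=0$. Apply the fundamental theorem of calculus in each of these variables. By \eqref{dlambda}, $\p_{\lambda_j}$ inserts $-hV_j$ in all possible places.
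\end{proof}

\begin{Lemma}\label{factor}
Let $\sigma\in\{0,1\}$. There is $0\leq\theta<1+\sigma$ such that for vertices $M_j=g_jN_j$ and $(s_0,\ldots,s_d)$ in the interior of $t\Delta_d$, insertion of powers of $\langle A\rangle$ gives
\[
\langle A\rangle^\sigma E^\lambda_{s_0}M_1E^\lambda_{s_1}\cdots M_dE^\lambda_{s_d}=K_0\widetilde M_1K_1\cdots\widetilde M_dK_d,
\]
with kernels $K_j$ and multiplication operators $\widetilde M_j$ satisfying
\[
\|K_j(x,y)\|_{\cB(H)}\leq Cs_j^{-\theta/2}q_{2h^2s_j}(x-y),\quad\|\widetilde M_j(x)\|_{S^d(H)}\leq C|N_j(x)|_x.
\]
\end{Lemma}

\begin{proof}
Put $\delta:=\min(\alpha,\frac{m-\sigma}d)$ and $\theta:=\alpha-\delta$. Then $\theta<1+\sigma$, because $m>d(\alpha-1)$. Choose $k$ with $s_k\geq t/(d+1)$, and set
\begin{align*}
b_j&:=\sigma+j\delta\quad(j\leq k),&a_j&:=b_j-\theta\quad(j<k),\\
a_j&:=-(d-j)\delta\quad(j\geq k),&b_j&:=a_j+\theta\quad(j>k).
\end{align*}
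Then $b_0=\sigma$, $a_d=0$ and $a_{j-1}=b_j-\alpha$. Since $\theta\leq\alpha\leq m$, we also have $-m\leq a_j\leq b_j\leq m$. Take $K_j:=\langle A\rangle^{b_j}E^\lambda_{s_j}\langle A\rangle^{-a_j}$ and $\widetilde M_j:=\langle A\rangle^{a_{j-1}}M_j\langle A\rangle^{-b_j}$. The bounds follow from Proposition \ref{kernelprop} and Lemma \ref{scale}(d), as $b_j-a_j=\theta$ for $j\neq k$, and $s_k$ is bounded below.
\end{proof}

We apply this on the diagonal, writing the $d$ intermediate points as $x+hy_j$. With $n_j(x):=|N_j(x)|_x$, H\"older's inequality for Schatten norms gives
\begin{align}\label{diag}
h^d\left\|\langle A(x)\rangle^\sigma[M_1|\cdots|M_d]^\lambda(x,x)\right\|_{S^1}\leq C\int\prod_{j=1}^dn_j(x+hy_j)\,\Id\nu(s,y),
\end{align}
where $\nu$ is the measure on $t\Delta_d\times(\IR^d)^d$ given by
\[
\Id\nu:=\prod_{j=0}^ds_j^{-\theta/2}q_{2s_j}(y_j-y_{j+1})\,\Id s\,\Id y,\quad y_0=y_{d+1}=0.
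\]
For fixed $s$, the product of the $q_{2s_j}$ is $q_{2t}(0)$ times the density of a centred Gaussian vector whose coordinates have variance at most $t$. As $\theta<2$, this proves the first of the following inequalities, for every $c$. The second is H\"older's inequality.
\begin{align}\label{moments}
\int e^{c|y|}\,\Id\nu<\infty,\qquad\int_{B_1(z)}\prod_{j=1}^dw(x+hy_j)\,\Id x\leq e^{1+|y|}W(z).
\end{align}
In particular, by \eqref{exp1},
\begin{align}\label{kh}
k_h\in L^1_{\mathrm{loc}}(\IR^d,S^1(H)),\quad\text{where }k_h(x):=\str E_t(x,x).
\end{align}

Every direction occurs exactly once in \eqref{exp1}, so fast decay in one direction can make up for slow decay in the others. To exploit this, we put
\[
W_e(z):=\int_{\IR^d}e^{-|x-z|}|\p_eA(x)|_x^d\,\Id x,\qquad\Pi(z):=\inf\prod_{j=1}^dW_{e_j}(z)^{1/d}\leq W(z),
\]
where the infimum runs over all orthonormal bases $(e_j)$ of $\IR^d$.

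\begin{Proposition}\label{tcprop}
We have $\|\mathbf 1_{B_1(z)}T_t\|_{S^1}\leq C\,\Pi(z)$. In particular $T_t$ is trace-class if $\Pi\in L^1(\IR^d)$. For every $\phi\in C_c^\infty(\IR^d)$ the operator $\phi T_t$ is trace-class, and
\begin{align}\label{mercer}
\tr(\phi T_t)=\int_{\IR^d}\phi\,\tr_Hk_1\,\Id x.
\end{align}
\end{Proposition}

\begin{proof}
Let $K$ be a kernel with $\|K(x,y)\|_{\cB(H)}\leq q_{3s}(x-y)$, and $M$ a multiplication operator. Then $\|MK\|\leq\|M\|_{L^\infty(\cB)}$ and $\|MK\|_{S^2}\leq Cs^{-d/4}\|M\|_{L^2(S^2)}$. Complex interpolation, as in \cite[Theorem 4.1]{Sim}, gives
\begin{align}\label{cwikel}
\|MK\|_{S^d}\leq Cs^{-1/2}\|M\|_{L^d(\IR^d,S^d)}.
\end{align}
Let $h=1$. An orthogonal change of coordinates affects none of the above arguments or constants, so we may take $(e_j)$ as the coordinate basis. Factorize a term of \eqref{exp1} by Lemma \ref{factor} with $\sigma=0$. With $\rho(x):=e^{-|x-z|/d}$ and $K_j':=\rho^{d-j}K_j\rho^{j-d}$ we have
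\[
\mathbf 1_{B_1(z)}K_0\widetilde M_1K_1\cdots\widetilde M_dK_d=\left(\mathbf 1_{B_1(z)}\rho^{-d}K_0'\right)(\rho\widetilde M_1K_1')\cdots(\rho\widetilde M_dK_d').
\]
The kernel of $K_j'$ is bounded by $Cs_j^{-\theta/2}q_{3s_j}(x-y)$. By \eqref{cwikel}, the trace norm of the product is at most
\[
Cs_0^{-\theta/2}\prod_{j=1}^ds_j^{-(1+\theta)/2}W_{e_j}(z)^{1/d}.
\]
This is integrable over $t\Delta_d$ because $\theta<1$, which proves the estimate. The second claim follows from $T_t=|B_1(0)|^{-1}\int\mathbf 1_{B_1(z)}T_t\,\Id z$.

Let $(u_n)$ be an orthonormal basis of $H$. The compression of $\phi T_t$ to $L^2(\IR^d)\otimes u_n$ is trace-class and has a continuous kernel. The trace of such an operator is the integral of its kernel over the diagonal \cite{Bri}, here $\int\phi\langle u_n,k_1u_n\rangle\Id x$. By \eqref{kh} we may sum over $n$ under the integral.
\end{proof}

\section{The principal trace formula}\label{secmain}

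By \eqref{mercer} we have to compare $\tr_Hk_1$ with $\omega_t$. We first identify $\omega_t$ as the value at $h=0$.

\begin{Lemma}\label{limit}
We have $|\omega_t(x)|\leq C\prod_j|\p_{e_j}A(x)|_x$ for every orthonormal basis $(e_j)$, and $\tr_Hk_h\,\Id x\to\omega_t$ in $L^1_{\mathrm{loc}}$ as $h\to0$.
\end{Lemma}

\begin{proof}
Write $h^d[M_1|\cdots|M_d]^\lambda(x,x)$ in \eqref{exp1} as an integral over $(s,y)$, as in \eqref{diag}, and fix $s,y,\lambda$. By Proposition \ref{kernelprop} and Lemma \ref{scale}(c),
\[
h^dE^\lambda_{s_j}(x+hy_j,x+hy_{j+1})\to q_{s_j}(y_j-y_{j+1})e^{-s_jA(x)^2}
\]
in the norm of $\cB(H^{-m},H^m)$, locally uniformly in $x$. Also $M_j(\cdot+hy_j)\to M_j$ in the space $L^d_{\mathrm{loc}}(\IR^d,S^d(H^m,H^{-m}))$, by continuity of translations. (The Schatten classes are separable, so weak measurability suffices here and below.) Hence the integrand converges in $L^1_{\mathrm{loc}}(\IR^d,S^1)$, and Lemma \ref{factor} with \eqref{moments} provides a dominant. The $y$-integral of the limit is $q_t(0)$. For a permutation $(j_1,\ldots,j_d)$ of $(1,\ldots,d)$ we have $\tr(c^{j_1}\cdots c^{j_d})=\kappa_c\epsilon_{j_1\ldots j_d}$. As $d$ is odd, we arrive at
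\begin{align}\label{limiteq}
\tr_Hk_h\,\Id x\to2i^d\kappa_c(4\pi t)^{-\frac d2}\int_{t\Delta_d}\tr_H\Big(e^{-s_0A^2}\bigwedge_{j=1}^d\Id A\,e^{-s_jA^2}\Big)\Id s.
\end{align}
The exponents from the proof of Lemma \ref{factor} bound the integrand by $C\prod_js_j^{-\theta/2}\prod_j|\p_{e_j}A|_x$.

Where $w$ is finite, $\p_jA\,e^{-sA^2}\in S^d(H)$ because $m\geq\alpha$. So we may move $e^{-s_0A^2}$ to the end. With $tu_j=s_j$ for $1\leq j<d$ and $tu_d=s_0+s_d$, the integral in \eqref{limiteq} becomes
\[
t^d\int_{\Delta_{d-1}}u_d\,\tr_H\bigwedge_{j=1}^d\left(\Id A\,e^{-tu_jA^2}\right)\Id u.
\]
The trace is invariant under cyclic permutations of $u$, since these are even. Averaging over them replaces $u_d$ by $\frac1d$. Thus \eqref{omega} converges absolutely and equals the limit in \eqref{limiteq}.
\end{proof}

Next we differentiate along a family $\cD_\tau=h_\tau P+\gamma^0A_\tau$, $\tau_0\leq\tau\leq1$, of one of two kinds, with $Q:=\p_\tau\cD_\tau$. The second kind is only needed in Section \ref{secapp}.
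\begin{enumerate}[(I)]
\item $\tau_0>0$, $h_\tau=\tau$, $A_\tau=A$, and $Q=P$.
\item $\tau_0=0$, $h_\tau=1$, $A_\tau=A+\tau G$, and $Q=\gamma^0G$. Here we require that $(x,\tau)\mapsto A_\tau(x)$ satisfies (i) and (ii) on $\IR^d\times[0,1]$, the derivative in $\tau$ included, and that (iii) holds with $w$ replaced by $\widetilde w:=w+|G|_x+\sum_j|\p_jG|_x$.
\end{enumerate}
In case (II), Lemma \ref{scale} applies on $\IR^d\times[0,1]$. So $\cW$ does not depend on $\tau$, all estimates are uniform in $\tau$, and the kernels are continuous in $\tau$. In both cases, let $E$ be the heat kernel of $\cD_\tau^2$, and put
\[
k_\tau(x):=\str E_t(x,x),\quad Y_\tau:=(E*QE)_t,\quad J^\mu_\tau(x):=\str\left(\gamma^\mu Y_\tau(x,x)\right),\quad0\leq\mu\leq d.
\]

\begin{Lemma}\label{transgression}
Assume that the functions $\|\langle A_\tau(x)\rangle J_\tau^\mu(x)\|_{S^1}$ are integrable on compact subsets of $\IR^d\times[\tau_0,1]$. Then for $\phi\in C_c^\infty(\IR^d)$,
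\[
\int_{\IR^d}\phi\,\tr_H(k_1-k_{\tau_0})\,\Id x=-i\sum_{l=1}^d\int_{\tau_0}^1\int_{\IR^d}(\p_l\phi)\,h_\tau\tr_HJ_\tau^l\,\Id x\,\Id\tau.
\]
\end{Lemma}

\begin{proof}
Let $f,g\in\mathcal C$, $g_s:=e^{-(t-s)\cD_{\tau'}^2}g$, and $f_s:=e^{-s\cD_\tau^2}f$. Since $\cD_\tau$ and $\cD_{\tau'}$ have the same domain,
\[
\p_s\langle g_s,f_s\rangle=\langle\cD_{\tau'}g_s,\cD_{\tau'}f_s\rangle-\langle\cD_\tau g_s,\cD_\tau f_s\rangle=(\tau'-\tau)\big(\langle\cD_{\tau'}g_s,Qf_s\rangle+\langle g_s,Q\cD_\tau f_s\rangle\big).
\]
We integrate in $s$, divide by $\tau'-\tau$, and let $\tau'\to\tau$. The family is norm resolvent continuous and $\|Qe^{-s\cD_\tau^2}\|=O(s^{-1/2})$, so dominated convergence gives
\[
\p_\tau\langle g,e^{-t\cD_\tau^2}f\rangle=-\langle\cD_\tau g,Y_\tau f\rangle-\langle g,Y_\tau\cD_\tau f\rangle.
\]
Now integrate in $\tau$, take product functions for $f$ and $g$, and apply $\str$. With $Y^\mu_\tau:=\str(\gamma^\mu Y_\tau)=-\str(Y_\tau\gamma^\mu)$ we obtain
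\[
\str E_t(x,y)\Big|_{\tau_0}^1=\int_{\tau_0}^1\Big(ih_\tau\sum_{l=1}^d(\p_{x^l}+\p_{y^l})Y_\tau^l(x,y)-A_\tau(x)Y_\tau^0(x,y)+Y^0_\tau(x,y)A_\tau(y)\Big)\Id\tau.
\]
This holds for matrix elements between vectors of $H^1$, in the sense of distributions on $\IR^{2d}$. We test it against $\phi(x)\delta_n(x-y)$, where $\delta_n$ is a smooth delta sequence. The derivatives $\p_{x^l}+\p_{y^l}$ annihilate $\delta_n(x-y)$, and all kernels are strongly continuous. So $n\to\infty$ gives, as forms on $H^1$,
\begin{align}\label{weak}
\int\phi\,(k_1-k_{\tau_0})\,\Id x=-\int_{\tau_0}^1\int\Big(ih_\tau\sum_{l=1}^d(\p_l\phi)J_\tau^l+\phi\,[A_\tau,J_\tau^0]\Big)\Id x\,\Id\tau.
\end{align}
The operator $Y_\tau$ is self-adjoint and $\Gamma\gamma^0$ is skew-adjoint, hence $J_\tau^0(x)^*=-J_\tau^0(x)$. The commutator is therefore the form of the trace-class operator $A_\tau J_\tau^0+(A_\tau J^0_\tau)^*$, for a.e.\ $(x,\tau)$. Its compression by the spectral projection $\mathbf 1_{[-n,n]}(A_\tau(x))$ is a commutator of a bounded operator with a trace-class operator. Letting $n\to\infty$, we see that its trace is zero. By assumption and \eqref{kh}, \eqref{weak} is an identity of Bochner integrals in $S^1(H)$, and we take its trace.
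\end{proof}

In case (I) the operator $Q=P$ neither decays nor has any Schatten property in $H$. The following identity trades it, on the diagonal, for a derivative of the potential.

\begin{Lemma}\label{virial}
In case (I), let $N_{x_0}(x):=\sum_j(x^j-x_0^j)\p_jA(x)$ for $x_0\in\IR^d$. Then
\begin{align}\label{virialeq}
hY_h(x_0,x_0)=[\gamma^0N_{x_0}](x_0,x_0).
\end{align}
Consequently, uniformly in $0<h\leq1$,
\begin{align}\label{flux}
\int_{B_1(z)}\|\langle A(x)\rangle hJ_h^\mu(x)\|_{S^1}\,\Id x\leq C\,W(z),\quad0\leq\mu\leq d.
\end{align}
\end{Lemma}

\begin{proof}
Let $X(x):=\sum_{j=1}^d\gamma^j(x^j-x_0^j)$. The Clifford relations give $V\gamma^j-\gamma^jV=2i\gamma^0\p_jA$, hence $VX-XV=2i\gamma^0N_{x_0}$. Let $f,g\in\mathcal C$, $g_s:=E_{t-s}g$, and $f_s:=E_sf$. By the Gaussian bounds of Proposition \ref{kernelprop}, $Xf_s$ and $Xg_s$ belong to $\cW$ for $0<s<t$, and are continuous in $L^2$ for $0\leq s\leq t$. Since $X$ commutes with $A$, \eqref{form} yields
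\begin{align*}
\p_s\langle g_s,Xf_s\rangle&=\langle\cD_hg_s,\cD_hXf_s\rangle-\langle\cD_hXg_s,\cD_hf_s\rangle\\
&=h^2\sum_j\left(\langle\p_jg_s,\gamma^jf_s\rangle-\langle\gamma^jg_s,\p_jf_s\rangle\right)+h\langle g_s,(VX-XV)f_s\rangle\\
&=-2ih\left\langle g_s,(hP-\gamma^0N_{x_0})f_s\right\rangle.
\end{align*}
Integration over $s$ gives an identity of strongly continuous kernels,
\[
X(x)E_t(x,y)-E_t(x,y)X(y)=-2ih\left(hY_h-[\gamma^0N_{x_0}]\right)(x,y).
\]
The left hand side vanishes at $x=y=x_0$, which is \eqref{virialeq}.

We now apply \eqref{exp2}, and then \eqref{diag} with $\sigma=1$, at the point $x=x_0$. Formula \eqref{exp2} supplies the factor $h^{d-1}$. The missing factor $h$ comes from
\[
|N_x(x+hy_j)|_{x+hy_j}\leq h|y_j|\,w(x+hy_j).
\]
Thus $\|\langle A(x)\rangle hJ_h^\mu(x)\|_{S^1}\leq C\int|y|\prod_jw(x+hy_j)\,\Id\nu$, and \eqref{flux} follows from \eqref{moments}.
\end{proof}

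\subsection{The main result}

\begin{proof}[Proof of Theorem \ref{mainthm}]
By \eqref{flux}, Lemma \ref{transgression} applies in case (I). For $f\geq0$ we have $\int f=|B_1(0)|^{-1}\int\int_{B_1(z)}f\,\Id x\,\Id z$, so we obtain
\[
\left|\int\phi\,\tr_H(k_1-k_{\tau_0})\,\Id x\right|\leq C\int\Big(\sup_{B_1(z)}|\nabla\phi|\Big)W(z)\,\Id z,
\]
with $C$ independent of $\tau_0$. Let $\tau_0\to0$. Proposition \ref{tcprop} and Lemma \ref{limit} then give \eqref{mainest} and the assertions preceding it.

Assume \eqref{growth}, and put $v(R):=\int_{B_R(0)}w^d$. Then $v(R)\leq C(1+R)$, and by dominated convergence
\[
\frac1R\int_{B_R(0)}W(z)\,\Id z\leq\int_{\IR^d}e^{-|y|}\,\frac{v(R+|y|)}R\,\Id y\to0.
\]
If $\phi$ is supported in $B_c(0)$, the right hand side of \eqref{mainest} for $\phi_R$ is at most a constant times $R^{-1}\int_{B_{cR+1}(0)}W$, and \eqref{pv} follows. For the last claim take $\phi(0)=1$. Then $\phi_R\to1$ boundedly and pointwise, and the two terms in \eqref{pv} converge to the two sides of \eqref{ptf}.
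\end{proof}

\begin{proof}[Proof of Corollary \ref{maincor}]
Both conditions imply \eqref{growth}. Lemma \ref{limit} and H\"older's inequality give $\int_{B_1(z)}|\omega_t|\leq C\,\Pi(z)$. By Proposition \ref{tcprop} it is thus enough to show $\Pi\in L^1$. In case (a) we have $\Pi\leq W\in L^1$. In case (b), let $|z|\geq1$ and choose $e_1=z/|z|$. Since $|e_1-x/|x||\leq2|x-z|/|z|$,
\[
|\p_{e_1}A(x)|_x\leq|\p_RA(x)|_x+2|x-z||z|^{-1}w(x).
\]
Hence $W_{e_1}(z)^{1/d}\leq C|z|^{-\min(\zeta,\eta+1)}$, while $W_{e_j}(z)^{1/d}\leq C|z|^{-\eta}$ for $j\geq2$. The product is integrable at infinity, because $(d-1)\eta+\zeta>d$ and $d\eta+1>d$.
\end{proof}

\section{Optimality of the decay conditions}

Both counterexamples are small potentials which oscillate on a scale much shorter than $\sqrt t$. The heat kernel averages these oscillations out, whereas $\omega_t$ does not.

\begin{proof}[Proof of Theorem \ref{sharpthm}]
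\textit{Step 1: Small potentials.} Let $A=\epsilon F$, $0<\epsilon\leq1$, where $F$ is a bounded smooth Hermitian matrix function with bounded gradient. Assume that
\begin{align}\label{either}
\p_dF\in L^1(\IR^d)\quad\text{or}\quad|F|+|\nabla F|\in L^{d+2}(\IR^d).
\end{align}
Expand $e^{-t\cD_1^2}$ into the Volterra series around $e^{-t\Delta}$. Its $n$th term is a sum of $(d+1)^n$ words $(U_1,\ldots,U_n)$ in the letters $A^2,V_1,\ldots,V_d$. On the diagonal, the kernel of such a word has $L^1$-norm at most
\[
q_t(0)\frac{t^n}{n!}\sup_y\int_{\IR^d}\prod_{k=1}^n|U_k(x+y_k)|\,\Id x.
\]
By Lemma \ref{clif}, a word with non-zero supertrace contains every $V_j$. It also contains an odd number of letters $V_j$ in total, since otherwise $\gamma^0$ cancels. So either it is an ordering of $V_1,\ldots,V_d$, or it has degree at least $d+2$ in $F$. By \eqref{either} and H\"older's inequality, the words of the second type contribute $O(\epsilon^{d+2})$ in $L^1$ altogether. Put
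\[
\Omega_y(x):=\tr_H\,\Id F(x+y_1)\wedge\cdots\wedge\Id F(x+y_d),\qquad c_t:=\frac2{d!}i^d\kappa_c\Big(\frac t{4\pi}\Big)^{\frac d2}\neq0,
\]
and let $\mathbb P$ be the probability measure on $(\IR^d)^d$ with density proportional to $\int_{t\Delta_d}\prod_{j=0}^dq_{s_j}(y_j-y_{j+1})\,\Id s$, where $y_0=y_{d+1}=0$. All its moments are finite. We have shown the first of the two expansions
\begin{align}\label{small}
\tr_Hk_1\,\Id x=c_t\epsilon^d\int\Omega_y\,\Id\mathbb P(y)+O(\epsilon^{d+2}),\qquad\omega_t=c_t\epsilon^d\,\Omega_0+O(\epsilon^{d+2}),
\end{align}
with remainders in $L^1(\IR^d)$. In the second one the remainder is bounded by $C\epsilon^{d+2}|F|^2\prod_j|\p_jF|$, by \eqref{omega}. Note that $\Omega_y=\Id\beta_y$, where
\[
\beta_y(x):=\tr_H\,F(x+y_1)\,\Id F(x+y_2)\wedge\cdots\wedge\Id F(x+y_d).
\]

\textit{Step 2: The profile.} Write $x=(x',x^d)$ and take $H=\IC^r$. Choose real $f_1,\ldots,f_d\in C_c^\infty((0,1)^{d-1})$ with $\int f_1=1$, and $f_{j+1}(x')=x^j$ near the support of $f_1$ for $1\leq j<d$. For the Hermitian matrix function $a:=\sum_jif_jc^j$, Stokes' theorem gives
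\[
I:=\int_{\IR^{d-1}}\tr_H\,a\,(\Id a)^{\wedge(d-1)}=i^d\kappa_c\,d!\int f_1\,\Id f_2\wedge\cdots\wedge\Id f_d=i^d\kappa_c\,d!\neq0.
\]
Let $\Sigma:=\IR^{d-1}$ for the first example, and $\Sigma:=\IR^{d-1}/\mathbb Z^{d-1}$ for the second. We regard $a_n(x'):=a(nx')$, which is supported in $(0,\frac1n)^{d-1}$, as a function on $\Sigma$. Define
\[
p_y\,\Id x':=\tr_H\,a_n(x'+y_1')\,\Id a_n(x'+y_2')\wedge\cdots\wedge\Id a_n(x'+y_d'),\qquad I_n(y):=\int_\Sigma p_y\,\Id x'.
\]
By scaling, $I_n(0)=I$, and $I_n(y)$ is bounded uniformly in $n$ and $y$. If $y_1'\neq y_2'$ in $\Sigma$, the first two factors have disjoint supports for large $n$. Hence $\int I_n\,\Id\mathbb P\to0$. We fix $n$ such that $I':=\int I_n\,\Id\mathbb P\neq I$.

\textit{Step 3: The first example.} Let $F(x):=\chi(x^d)a_n(x')$, where $\chi$ is real and smooth, with $\chi=0$ on $(-\infty,0]$ and $\chi=1$ on $[1,\infty)$. Then $F$ is supported in a tube, so $\int_{B_R(0)}w^d=O(R)$. The derivative $\p_dF$ has compact support. Therefore \eqref{either} holds, $\omega_t$ has compact support, and $\Pi(z)\leq Ce^{-|z|/d}$. By Proposition \ref{tcprop}, $T_t$ is trace-class. Stokes' theorem gives $\int\Omega_y=I_n(y)$, and so \eqref{mercer} and \eqref{small} imply
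\[
\tr T_t-\int\omega_t=c_t\epsilon^d(I'-I)+O(\epsilon^{d+2}).
\]
This is non-zero for small $\epsilon$.

\textit{Step 4: The second example.} Let $F(x):=g(x)a_n(x')$, now with periodic $a_n$, where $g$ is real, smooth, and equal to $g_0(x):=x^d|x|^{-1-(d-1)/d}$ for $|x|\geq1$. Then $|F|+|\nabla F|\leq C\langle x\rangle^{-(d-1)/d}$. This lies in $L^{d+2}$ because $d>2$, so \eqref{either} holds. For fixed $y$ we have $\beta_y=g_0^d\,p_y\,\Id x'+O(|x|^{-d})$, and $g_0^d$ is homogeneous of degree $1-d$. Thus
\[
\int\phi_R\,\Omega_y=-\int\Id\phi_R\wedge\beta_y=-\int(\p_d\phi)(x)\,g_0(x)^d\,p_y(Rx')\,\Id x+O(R^{-1})\to b\,I_n(y),
\]
since the periodic function $p_y$ has mean $I_n(y)$. Here, in polar coordinates,
\[
b:=-\int(\p_d\phi)\,g_0^d\,\Id x=\int_{|\vartheta|=1}(\vartheta_d)^{d+1}\,\Id\vartheta>0.
\]
The bound $|\beta_y(x)|\leq C\langle y\rangle^{d-1}\langle x\rangle^{1-d}$ allows us to pass to the limit under $\int\Id\mathbb P$. By \eqref{mercer} and \eqref{small}, both terms in \eqref{pv} converge, to limits which do not depend on $\phi$. Their difference is $c_t\epsilon^db\,(I'-I)+O(\epsilon^{d+2})$, which is non-zero for small $\epsilon$.
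\end{proof}

\section{Applications}\label{secapp}

We begin with the stability of the principal trace under perturbations which need not have compact support.

\begin{Proposition}\label{stable}
Let $A_\tau=A+\tau G$ be a family of kind (II) with $\int_{B_R(0)}\widetilde w^d=o(R)$. Then for $t>0$ and $\phi\in C_c^\infty(\IR^d)$,
\[
\lim_{R\to\infty}\big(\tr(\phi_RT_t(A+G))-\tr(\phi_RT_t(A))\big)=0.
\]
\end{Proposition}

\begin{proof}
Here $Y_\tau=[\gamma^0G]$. By \eqref{exp2}, \eqref{diag} and \eqref{moments}, the bound \eqref{flux} holds for $J_\tau^\mu$, with $h=1$ and with $\widetilde w$ in place of $w$. Apply Lemma \ref{transgression}, and conclude as in the proof of Theorem \ref{mainthm}.
\end{proof}

Next we verify that \cite[Theorem 6.5]{F1} is a special case of our results. There $A=A_0+B$ with $A_0$ self-adjoint and $B(x)$ symmetric. Let $\cH^\beta$ be the Hilbert scale of $A_0$, and let $m$ be the number $2N$ of \cite{F1}, so that $m\geq2$ and $m>(\alpha-1)(d+1)$. The hypothesis of \cite{F1} includes the following conditions.
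\begin{enumerate}[(F1)]
\item For $|\beta|\leq m+1$, $B$ is strongly $C^1$ in $\cB(\cH^{\beta+1},\cH^\beta)$, and $B$, $\nabla B$ are bounded.
\item $\sup_x\|B(x)(A_0^2+\xi^2)^{-1/2}\|_{\cB(\cH^\beta)}\to0$ as $\xi\to\infty$, for $\beta=-m$ and $\beta=m+1$.
\item $\langle x\rangle\nabla B$ and $\langle x\rangle^{1+\epsilon}\p_RB$ are bounded in $S^d(\cH^m,\cH^{m-\alpha})$, for some $\epsilon>0$.
\end{enumerate}
The formula is stated in \cite{F1} for a potential which is cut off towards the model operator, the latter being normalized to a value $A(x_0)$.

\begin{Corollary}\label{fuerstcor}
Assume (F1)--(F3). Let $x_0\in\IR^d$, let $\psi\in C_c^\infty(\IR^d)$ be real, and put $A_\psi:=A(x_0)+(1-\psi)(A-A(x_0))$. Then $T_t(A)$ is trace-class, and $\tr T_t(A)=\int\omega_t(A_\psi)$.
\end{Corollary}

\begin{proof}
We have $m>d(\alpha-1)$ and $m\geq\max(2,2(\alpha-1))\geq\alpha$. Let $G:=\psi\,(A(x_0)-A)$ and $A_\tau:=A+\tau G$. The function $A_\tau-A_0=(1-\tau\psi)B+\tau\psi B(x_0)$ satisfies (F1) and (F2) uniformly in $\tau\in[0,1]$, and by interpolation (F2) holds for $\beta=0,\ldots,m+1$. For these $\beta$ and a fixed large $\xi$, a Neumann series shows that $A_\tau(x)\pm i\xi:\cH^{\beta+1}\to\cH^\beta$ are isomorphisms, with uniform bounds. So $A_\tau(x)$ is self-adjoint with $\dom A_\tau(x)^{m+2}=\cH^{m+2}$, and its scale is uniformly equivalent to $\cH^\beta$ for $|\beta|\leq m+2$. This proves (i) and (ii) on $\IR^d\times[0,1]$.

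Integration of (F3) gives $|A(x)-A(x_0)|_x\leq C|x-x_0|$, hence $\widetilde w\leq C\langle x\rangle^{-1}$. Corollary \ref{maincor}(b) applies to $A$ and to $A_\psi=A+G$, with $\eta=1$ and $\zeta=1+\epsilon$. The two traces agree by Proposition \ref{stable}.
\end{proof}

In the situation of Corollary \ref{maincor}, the partial Witten index $\lim_{t\to\infty}\tr T_t$ of \cite{F1} exists if and only if $\int\omega_t$ converges as $t\to\infty$, and then the two limits coincide. We end with two classes of potentials to which Corollary \ref{maincor} applies and \cite{F1} does not.

\begin{Example}[Varying principal symbols]
Let $A(x)$ be a $C^1$-family of symmetric, uniformly elliptic, first order differential operators on a Hermitian bundle over a closed manifold of dimension $n$. Assume that their coefficient functions, and the first $x$-derivatives of these, stay bounded in $C^\infty$. By the elliptic estimates, $H_x^\beta$ is the Sobolev space of order $\beta$ with uniformly equivalent norms, so (i) and (ii) hold. For $\alpha>1+\frac nd$ the embedding $H^{m-1}\to H^{m-\alpha}$ belongs to $S^d$. Therefore $|\p_eA(x)|_x$ is bounded by a $C^k$-norm of the coefficient functions of $\p_eA(x)$, for some $k$, and \eqref{ptf} holds when these norms decay as in Corollary \ref{maincor}. The principal symbol of $A(x)$ may depend on $x$, which (F2) rules out.
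\end{Example}

\begin{Example}[H\"older data at infinity]
Let $a$ be a Hermitian matrix function on the unit sphere which is H\"older continuous with exponent $\frac{d-1}d<\eta\leq1$. Extend it homogeneously of degree zero, and let $A:=\rho*a$ be its convolution on $\IR^d$ with a real $\rho\in C_c^\infty(\IR^d)$ of integral one. Then $\nabla A=(\nabla\rho)*a$, and by homogeneity $|x|\p_RA=(\operatorname{div}(x\rho))*a$. Both convolution kernels have integral zero, and the oscillation of $a$ on a ball of fixed radius around $x$ is $O(\langle x\rangle^{-\eta})$. So Corollary \ref{maincor}(b) applies with $\zeta=1+\eta$. Thus every such $a$, invertible or not, is the radial limit of a potential for which $T_t$ is trace-class and \eqref{ptf} holds. Under (F3), radial limits are necessarily Lipschitz.
\end{Example}

\end{document}
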